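\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bd}{\partial}
\newcommand{\co}{\chi^{\circ}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{The optimal constant in the Heegaard genus formula for Haken manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a closed, orientable, irreducible 3-manifold $M$ is cut along an incompressible surface $F$, then the Heegaard genera of the pieces add up to at most $3g(M)$ plus a term depending only on the topology of $F$. We also show that the coefficient $3$ cannot be lowered, even when $F$ is a single torus or a separating surface of genus two. The formulas of Johannson and Schultens have coefficient $5$. The upper bound comes from rearranging a thin generalized Heegaard splitting, and the examples are detected by twisted homology.
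\end{abstract}

\maketitle

\section{Introduction}

Suppose that a connected incompressible surface $F$ cuts a closed 3-manifold $M$ into pieces $M_1$ and $M_2$. Heegaard splittings of the pieces can be amalgamated, so the Heegaard genera satisfy $g(M)\le g(M_1)+g(M_2)-g(F)$. Equality holds when the gluing map is sufficiently complicated~\cite{li:distance}. In general, however, an amalgamation of minimal genus splittings can be destabilized, and Schultens and Weidmann~\cite{sw} showed that the number of destabilizations is unbounded even when $F$ is a torus.

One therefore asks how small $g(M)$ can be. The known answers have the form
\[
g(M)\ \ge\ c\,\bigl(g(M_1)+g(M_2)\bigr)-d,
\]
where $d$ depends only on the genus of $F$. Johannson~\cite{johannson} proved this with $c=1/5$ when the pieces are simple, and Schultens~\cite{schultens} obtained the same coefficient for arbitrary pieces. Bachman, Schleimer and Sedgwick~\cite{bss} obtained $c=1/2$ when both pieces are small. To our knowledge, the best coefficient for arbitrary pieces has remained open. In this paper we show that it is $1/3$. Below, $|F|$ is the number of components of $F$.

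\begin{Thm}
\label{mainthm1}
Let $M$ be a closed, connected, orientable, irreducible 3-manifold and let $F\subset M$ be a non-empty, closed, orientable, incompressible surface with no sphere components. If $M_1,\dots,M_r$ are the components of $M$ cut along $F$, then
\[
\sum_{i=1}^r \bigl(g(M_i)-1\bigr)\ \le\ 3\bigl(g(M)-1\bigr)-16\chi(F)+2|F|.
\]
\end{Thm}

For example, cutting along a non-separating incompressible torus produces a manifold of genus at most $3g(M)$. Our second result shows that this is correct up to an additive constant. It also shows that no $c>1/3$ is possible in the formula above, however $d$ is chosen.

\begin{Thm}
\label{mainthm2}
For every $n\ge 2$ there is a closed, connected, orientable, irreducible 3-manifold $M$ with $g(M)\le n+3$ that contains
\begin{enumerate}
\item a non-separating incompressible torus that cuts $M$ into a manifold of Heegaard genus at least $3n-2$, and
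\item a separating incompressible surface of genus two that cuts $M$ into pieces with $g(M_1)+g(M_2)\ge 3n+2$.
\end{enumerate}
\end{Thm}

We have not tried to optimize the coefficient of $\chi(F)$, and Schultens' inequality can be the stronger one when $g(F)$ is large compared with $g(M)$. Our examples are toroidal, so they do not determine the best coefficient for simple pieces.

The proof of Theorem~\ref{mainthm1} resembles in outline the scheme of Johnson~\cite{johnson}. A Heegaard splitting is regarded as a path of surfaces and is thinned in the sense of Scharlemann and Thompson~\cite{st}. Its extrema, which then have index zero or one, are put in a normal position, and a global question is answered by examining the local pieces. We normalize with respect to $F$ instead of a triangulation. The usual obstacle is that no function of the genera bounds the number of annuli in the resulting picture. We collect these annuli into a Seifert fibered submanifold and move it to the end of the path. The cost of this rearrangement on the upper half of each thick surface cancels against part of the Euler characteristic of the base orbifold. What remains is at most twice the number of handles in the lower halves. Sections~\ref{thinsect} through~\ref{cutsect} contain the tools, and the argument is carried out in Sections~\ref{fiberedsect} and~\ref{thm1sect}. The examples are built in Section~\ref{chainsect} and analyzed in Section~\ref{thm2sect}.

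Several ingredients come from earlier work. The idea of charging annuli in a compression body to its handles is due to Scharlemann and Schultens~\cite{ss:annuli,ss:jsj}. They found the factor $3$ in two special settings: tunnel numbers of connected sums, and the complexity of the Seifert pieces of a JSJ decomposition. Ordering annuli by successive boundary compressions is also used by Schultens~\cite{schultens} and by Li~\cite{li:degree}. Gluing primitive annuli to non-primitive ones is the standard source of degeneration of genus, as in~\cite{sw} and~\cite{liqiu}. The examples here are designed so that every handle absorbs two such annuli while $F$ stays fixed.

\section{Thin position}
\label{thinsect}

All 3-manifolds are compact and orientable. A \emph{compression body} $C$ is a connected manifold obtained by attaching 1-handles to a ball, or to one side of $\bd_-C\times I$, where $\bd_-C$ is a closed surface without sphere components. The rest of its boundary is $\bd_+C$. For a submanifold $U\subset C$ we write
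\[
\bd_\pm U=U\cap\bd_\pm C,\qquad h(U)=\chi(\bd_-U)-\chi(U).
\]
Note that $h(C)=\chi(C)-\chi(\bd_+C)$ as well.

Let $M$ and $F$ be as in Theorem~\ref{mainthm1} and put $g=g(M)$. Since $M$ is irreducible and contains $F$, we have $g\ge2$. Thinning a minimal genus splitting gives the following.

\begin{Thm}[Scharlemann--Thompson~\cite{st}; see also~\cite{sss}]
\label{stthm}
The manifold $M$ is a union of compression bodies $V_1,W_1,\dots,V_k,W_k$ with disjoint interiors such that:
\begin{enumerate}
\item $\bd_+V_i=\bd_+W_i$ is a strongly irreducible Heegaard surface of $V_i\cup W_i$, of genus at least two;
\item each component of $\bd_-V_j$ is a component of $\bd_-W_i$ for some $i<j$, every component of every $\bd_-W_i$ arises in this way, and these surfaces are incompressible in $M$;
\item $\sum h(V_i)=\sum h(W_i)=g-1$.
\end{enumerate}
\end{Thm}

In the language of~\cite{johnson}, this is a thin splitting path. We call the surfaces in (1) \emph{thick} and those in (2) \emph{thin}, and we let $\Lambda$ be their union. The closure of a component of $F\setminus\Lambda$ will be called a \emph{tile}.

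\begin{Lem}
\label{positionlem}
We can isotope $F$ so that the following hold.
\begin{enumerate}
\item Every curve of $F\cap\Lambda$ is essential in $F$.
\item Every tile with non-empty boundary meets a thick surface.
\item Every closed tile is parallel to a thin surface that is disjoint from $F$.
\end{enumerate}
\end{Lem}

\begin{proof}
By an innermost disk argument, $F$ can be made to meet the thin surfaces in essential curves. Then $F\cap(V_i\cup W_i)$ is incompressible. In an irreducible manifold, a strongly irreducible surface can be isotoped to meet a properly embedded incompressible surface in loops that are essential in both~\cite[Section 3]{bachman}. This gives (1). Among positions satisfying (1), choose one with the fewest curves of intersection.

Tiles are incompressible, so a tile in $C$ that misses $\bd_+C$ is parallel into $\bd_-C$. If some such tile had boundary, pushing an innermost one across the thin surface would remove curves. This proves (2). A closed tile is parallel to a component $S$ of $\bd_-C$. A tile in $C$ that met $S$ would be trapped between the two surfaces, contrary to (2).
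\end{proof}

\section{Counting handles}
\label{handlesect}

\begin{Def}
Let $R$ be a compact subsurface of the boundary of a 3-manifold $U$. Define $\tau(U,R)$ to be the minimum, over all ways of building $U$ from a collar of $R$ by attaching handles in any order, of the number of 2-handles minus the number of 3-handles. Write $\tau(U)=\tau(U,\emptyset)$.
\end{Def}

If $U$ is attached to $U_0$ along $R$, then $\tau(U_0\cup U)\le\tau(U_0)+\tau(U,R)$. For a closed connected surface $S$ we have $\tau(S\times I)\le1$.

\begin{Lem}
\label{genuslem}
If $U$ is connected and has non-empty boundary, then $g(U)-1\le\tau(U)-\chi(U)$.
\end{Lem}

\begin{proof}
Order the handles of an optimal decomposition by index. Cancel all but one 0-handle against 1-handles, and all 3-handles against 2-handles. There remain $\tau(U)$ 2-handles, and hence $\tau(U)+1-\chi(U)$ 1-handles. The 0-handle and the 1-handles form one side of a Heegaard splitting.
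\end{proof}

For a 2-orbifold $B$ whose singularities are cone points, let $\co(B)$ be the Euler characteristic of the underlying surface minus the number of cone points. A subset of a Seifert fibered space is \emph{vertical} if it is a union of fibers.

\begin{Lem}
\label{seifertlem}
Let $Z$ be Seifert fibered over $B$. Let $R\subset\bd Z$ be a vertical subsurface consisting of $r$ annuli and any number of tori. If every component of $Z$ meets both $R$ and $\bd Z\setminus R$, then $\tau(Z,R)\le r-\co(B)$. Also, if $B_0$ is a disk with holes, then $\tau(B_0\times S^1)\le1-\chi(B_0)$.
\end{Lem}

\begin{proof}
We can build $B$ by attaching bands to a collar of the image of $R$ together with small disks around the cone points. By Euler characteristic there are $r-\co(B)$ bands. Over each disk lies a solid torus, which needs no 2-handle. The part over each band consists of one 1-handle and one 2-handle. For the second statement, build $B_0$ from a single disk.
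\end{proof}

\section{Cutting a compression body}
\label{cutsect}

Throughout this section, $C$ is a compression body with $\bd_+C$ of genus at least two.

\begin{Def}
A \emph{partition} of $C$ is an expression $C=X\cup Y$, where $X$ and $Y$ are 3-dimensional submanifolds meeting along a properly embedded surface $G$. We require that each component of $G$ be $\pi_1$-injective, meet $\bd_+C$, and not be a disk. An annulus of $G$ is an \emph{arch} if both of its boundary circles are in $\bd_+C$, and is \emph{spanning} otherwise.
\end{Def}

A \emph{move} is a boundary compression of $G$ towards $\bd_+C$ along an arc that is essential in $G$. We perform it by pushing $\bd_+C$ into $C$ across the boundary compressing disk. The side that contains this disk is cut along it, and the homeomorphism type of the other side does not change. The components of $G$ remain $\pi_1$-injective and continue to meet $\bd_+C$.

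We use two standard facts about compression bodies (see~\cite{sss}). Both are proved by making the surface disjoint from a complete system of disks and then working in $\bd_-C\times I$. First, if no move is possible, then the surface consists of disks and spanning annuli. Second, let $U$ be a component of $C$ cut along disks and incompressible spanning annuli. Then $U$ can be built from a collar of $\bd_-U$ by 0- and 1-handles, and also from a collar of $\bd_+U$ by 2- and 3-handles.

\begin{Lem}
\label{moveslem}
Every sequence of moves terminates. In a maximal sequence, each arch undergoes exactly one move, each spanning annulus undergoes none, and a component $S$ of $G$ with $\chi(S)<0$ gives rise to at most $2|\chi(S)|$ disks.
\end{Lem}

\begin{proof}
A move turns an arch into a disk. A spanning annulus has no essential arc with both ends in $\bd_+C$. Give weight $1$ to disks and annuli, and weight $2|\chi|$ to all other surfaces. Cutting a surface with $\chi<0$ along an essential arc raises $\chi$ by one and leaves at most two components, neither of them a disk. So a move never increases the total weight. This bounds the number of disks, and hence bounds $\chi(G)$ from above. Since every move raises $\chi(G)$, the sequence is finite.
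\end{proof}

Fix a maximal sequence of moves. For a union $U$ of components of $X$ or of $Y$, let $U^*$ be what remains of $U$ at the end, and let $m(U)$ be the number of moves made on arches of $G$ along disks in $U$.

\begin{Lem}
\label{piecelem}
Let $U$ be a component of $X$ or $Y$. Then $U$ is built from a collar of $\bd_-U$ by 0- and 1-handles. If $U$ is a solid torus disjoint from $\bd_-C$, then $h(U)=0$ and $m(U)\le1$. Otherwise $m(U)\le2h(U)$.
\end{Lem}

\begin{proof}
The first statement holds for $U^*$, and undoing a move adds at most a 1-handle. Let $\beta=\dim H_1(U,\bd_-U;\mathbb Q)$. No move increases $\beta$. The disk of a move on an arch misses $\bd_-U$ and crosses the core of the arch once, so this move lowers $\beta$ if the disk lies in $U$. Thus $m(U)\le\beta$.

If $\bd_-U\ne\emptyset$ then $\beta=h(U)$. If $\bd_-U=\emptyset$ then $U$ is a handlebody of genus $\beta=h(U)+1$. It is not a ball, because either it contains a component of $G$ or it equals $C$. Unless it is a solid torus, we have $h(U)\ge1$ and so $\beta\le2h(U)$.
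\end{proof}

\begin{Lem}
\label{upperlem}
$\tau(X,\bd_+X)\le h(C)+\chi(Y^*)-\chi(\bd_-Y)$.
\end{Lem}

\begin{proof}
In the product region between the positions of $\bd_+C$ before and after a move, $G$ is vertical except for one saddle. The part of $X$ in this region is therefore built by at most one 1-handle. After the last move, $X^*$ is built from its positive boundary by 2- and 3-handles. Hence
\[
\tau(X,\bd_+X)\le\chi(X^*)-\chi(\bd_+X^*),
\]
where $\bd_+$ now refers to the final position. Let $d$ be the number of disks in the final surface $G$. Then
\[
h(C)=\bigl(\chi(X^*)-\chi(\bd_+X^*)\bigr)+\bigl(\chi(Y^*)-d-\chi(\bd_+Y^*)\bigr).
\]
Since $2\chi(Y^*)=\chi(\bd Y^*)=\chi(\bd_+Y^*)+\chi(\bd_-Y)+d$, the second term equals $\chi(\bd_-Y)-\chi(Y^*)$.
\end{proof}

Call a component $U$ of $Y$ \emph{fibered} if it carries a Seifert fibration in which $\bd_+U$, $\bd_-U$ and $U\cap G$ are vertical. Let $B_U$ be its base and let $n_\pm(U)$ be the number of annuli in $\bd_\pm U$.

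\begin{Lem}
\label{fiberedlem}
If $U$ is fibered, then $\chi(U^*)=m(U)\le\co(B_U)-n_-(U)$. The number of arches in $U\cap G$ is $n_+(U)-n_-(U)$.
\end{Lem}

\begin{proof}
Every component of $U\cap G$ is an annulus. Counting their boundary circles on $\bd_+C$ and on $\bd_-C$ gives the second statement. We have $\chi(U)=\chi(\bd_-U)=0$, and each move along a disk in $U$ is made on an arch and raises the Euler characteristic by one. So $\chi(U^*)=m(U)$.

Suppose $\bd_-U\neq\emptyset$. By Lemma~\ref{piecelem}, $m(U)=0$ and $U$ is a collar of $\bd_-U$, which is one vertical annulus or torus. In either case $\co(B_U)-n_-(U)=0$.

Suppose $\bd_-U=\emptyset$. Then $U$ is a solid torus, $B_U$ is a disk with at most one cone point, and $m(U)\le1$. If $m(U)=1$, then a regular fiber crosses a meridian disk once, so there is no cone point.
\end{proof}

\section{The fibered part}
\label{fiberedsect}

Put $F$ in the position given by Lemma~\ref{positionlem}. Until the last step of Section~\ref{thm1sect} we set the closed tiles aside, and write $F_1$ for the union of the other components of $F$. For each compression body $C$ of Theorem~\ref{stthm}, let $e(C)=-\chi(F_1\cap C)$. No tile is a disk, so $e(C)\ge0$. Let $e=\sum e(C)=-\chi(F_1)$.

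Let $a$ be the number of curves of $F_1\cap\Lambda$ that have an annular tile on one side and a non-annular tile on the other. A surface with $\chi<0$ has at most $3|\chi|$ boundary circles, so $a\le3e$. The annular tiles fit together into $a/2$ annuli and some number $t$ of tori.

Choose a product neighborhood $N(F_1)$ that meets $\Lambda$ in product annuli. A \emph{sheet} is the closure of a component of $\Lambda\setminus N(F_1)$. A \emph{chamber} is the closure of a component of $M\setminus(\Lambda\cup N(F_1))$. A chamber is \emph{toral} if it is a solid torus or $T^2\times I$.

The frontier of $N(F_1)\cap C$ defines a partition of $C$. So by Lemma~\ref{piecelem}, each chamber is a compression body whose negative boundary consists of its closed thin sheets. In particular, a chamber is toral exactly when its positive boundary is a torus. That torus is then a union of annular sheets and copies of annular tiles.

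\begin{Def}
A sheet is \emph{plain} if it is an annulus and neither of its boundary circles is adjacent to a non-annular tile. A chamber is \emph{plain} if it is toral and all of its annular sheets are plain.
\end{Def}

\begin{Lem}
\label{fewlem}
At most $2a$ chambers are toral but not plain.
\end{Lem}

\begin{proof}
Such a chamber is adjacent to a curve that bounds a non-annular tile, and the tile on the chamber's side of this curve is an annulus. There are $a$ such curves, and each is adjacent to at most two chambers on its annular side.
\end{proof}

Let $Y$ be the union of $N(F_1)$, thin product neighborhoods of the plain sheets, and the plain chambers. Let $X$ be the closure of $M\setminus Y$. For each $C$, write $X\cap C$ and $Y\cap C$ for the 3-dimensional parts of $X$ and $Y$ in $C$. The components of $X\cap C$ are slightly shrunken copies of the chambers of $C$ that are not plain.

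Every component of $Y\cap C$ contains a tile, and therefore meets $\bd_+C$. No sheet or chamber adjacent to a non-annular tile is plain, so each thickened non-annular tile is an entire component of $Y\cap C$. Let $Z_C$ be the union of the other components. The curves of $F_1\cap\Lambda$ are homotopically non-trivial in $M$, so they are not meridians of any solid torus chamber. Thus $Z_C$ is Seifert fibered, with these curves as fibers and with $\bd_\pm Z_C$ vertical. Let $B_C$ be its base, and let $n_\pm(C)$ be the number of annuli in $\bd_\pm Z_C$.

\begin{Lem}
\label{caplem}
The frontier of $Z_C$ in $C$ consists of $\pi_1$-injective annuli. Any of them that misses $\bd_+C$ is parallel into $\bd_-C$ across a single solid torus component of $X\cap C$.
\end{Lem}

\begin{proof}
The frontier is vertical. A torus component would be parallel to the positive boundary of a chamber that is not plain. But that chamber would be toral with all of its annular sheets plain, a contradiction. An annulus that misses $\bd_+C$ is parallel into $\bd_-C$. The region of parallelism misses $\bd_+C$, so it contains no component of $Y\cap C$.
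\end{proof}

We call the solid tori in Lemma~\ref{caplem} \emph{caps}. Transferring the caps from $X\cap C$ to $Y\cap C$ produces a partition $C=X_C\cup Y_C$. The fibration of $Z_C$ extends over each cap. On the base, this attaches a disk along one arc. It leaves $\co$ and $n_+$ unchanged and lowers $n_-$ by one.

Let $s(C)$ be the number of solid torus components of $X\cap C$. By Lemma~\ref{fewlem}, the sum of $s(C)$ over all $C$ is at most $2a$.

The next two estimates are the heart of the proof. We will apply the first to the $W_i$ and the second to the $V_i$.

\begin{Lem}
\label{Wlem}
For each $C$,
\[
\tau\bigl(X\cap C,\ \bd_+(X\cap C)\bigr)\le h(C)+\bigl(\co(B_C)-n_-(C)\bigr)+s(C)+4e(C).
\]
\end{Lem}

\begin{proof}
The caps miss $\bd_+C$ and need no 2-handles, so it is enough to bound $\tau(X_C,\bd_+X_C)$. The surface $\bd_-Y_C$ consists of annuli and tori, so Lemma~\ref{upperlem} gives the bound $h(C)+\chi(Y_C^*)$.

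By Lemma~\ref{fiberedlem}, the fibered components contribute to $\chi(Y_C^*)$ at most $\co(B_C)-n_-(C)$ plus the number of caps. There are at most $s(C)$ caps.

Any other component $U$ is a thickened tile $S$ with $\chi(S)<0$. The only components of $U^*$ with positive Euler characteristic are balls, and each ball has a disk in its frontier. By Lemma~\ref{moveslem}, the two copies of $S$ give rise to at most $4|\chi(S)|$ disks. Hence $\chi(U^*)\le4|\chi(S)|$.
\end{proof}

\begin{Lem}
\label{Vlem}
For each $C$, we have $\tau(X\cap C,\bd_-(X\cap C))\le0$ and
\[
n_+(C)-\co(B_C)\le2h(C)+2e(C)+s(C).
\]
\end{Lem}

\begin{proof}
The first statement follows from Lemma~\ref{piecelem}, since a cap is a collar of its negative boundary.

Let $U$ be a fibered component of $Y_C$. Each arch in its frontier undergoes one move. By Lemma~\ref{fiberedlem}, the number of these moves made along disks in $X_C$ is
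\[
n_+(U)-n_-(U)-m(U)\ \ge\ n_+(U)-\co(B_U).
\]
Summing over $U$ gives $n_+(C)-\co(B_C)\le m(X_C)$. By Lemma~\ref{piecelem}, $m(X_C)\le2h(X_C)+s(C)$. Finally, $\chi(Y_C)=-e(C)$ and $\chi(X_C\cap Y_C)=-2e(C)$, so $\chi(X_C)=\chi(C)-e(C)$. Since $\chi(\bd_-X_C)=\chi(\bd_-C)$, we get $h(X_C)=h(C)+e(C)$.
\end{proof}

\section{The proof of Theorem~\ref{mainthm1}}
\label{thm1sect}

Glue the manifolds $Z_C$ to each other as they are glued in $M$, except along thin tori that are disjoint from $F_1$. The fibrations agree wherever we glue, so the result is a Seifert fibered space $Z$. Let $B$ be its base. The unglued thin tori become components of $\bd Z$. We call such a component \emph{upper} if it comes from some $\bd_-W_i$, and \emph{lower} if it comes from some $\bd_-V_i$.

The orbifold $B$ is obtained by gluing the $B_C$ along arcs and circles. Each of these arcs is counted in some $n_+(V_i)$ or in some $n_-(W_i)$. Therefore
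\begin{equation}
\label{baseeq}
-\co(B)\le\sum_i\bigl(n_+(V_i)-\co(B_{V_i})\bigr)-\sum_i\bigl(\co(B_{W_i})-n_-(W_i)\bigr).
\end{equation}

\begin{Lem}
\label{assemblelem}
Let $N$ be $M$ cut along $F$. Then
\[
\tau(N)\le\sum_i\tau\bigl(X\cap W_i,\ \bd_+(X\cap W_i)\bigr)-\co(B)+\tfrac32a+2|F|.
\]
\end{Lem}

\begin{proof}
We first build $M$ cut along $F_1$. Let $Z'$ be $Z$ cut along $F_1\cap Z$, which consists of $a/2$ vertical annuli and $t$ vertical tori. Its base $B'$ has $\co(B')=\co(B)+a/2$. Every component of $Z$ contains a tile. So every component of $Z'$ is adjacent to $F_1$, and $|B'|\le a+2t$.

In each component of $B'$, choose a small disk and join it by disjoint bands to collars of the boundary circles that correspond to upper tori. Do this away from the cone points. The union $B_0$ of these subsurfaces has one disk with holes in each component of $B'$. Let $Z_0$ be the part of $Z'$ over $B_0$, and let $Z_1$ be the closure of the rest, with base $B_1$. Now attach the pieces in the following order.

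\begin{enumerate}
\item Begin with $Z_0$. By Lemma~\ref{seifertlem}, this costs at most $|B'|-\chi(B_0)$.

\item Attach $X\cap V_1,\ X\cap W_1,\ \dots,\ X\cap V_k,\ X\cap W_k$. Each component of $\bd_-(X\cap V_j)$ lies in an earlier $X\cap W_i$ or is an upper torus, so it is already present. By Lemma~\ref{Vlem}, attaching $X\cap V_j$ costs nothing. The manifold $X\cap W_j$ is attached along its positive boundary.

\item Attach the halves of the thickened non-annular tiles. Together they form a collar on a subsurface of $\bd X$, so they cost nothing.

\item Attach $Z_1$. It is attached along all of its boundary except the part that lies on $F_1$. That part contains $a$ annuli, so the attaching region consists of $a$ annuli and some tori, among them the lower tori and the frontier of $Z_0$. Each component of $Z_1$ meets both $F_1$ and the attaching region. By Lemma~\ref{seifertlem}, this step costs at most $a-\co(B_1)$.
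\end{enumerate}

Steps (1) and (4) together cost at most
\[
|B'|+a-\co(B')\le-\co(B)+\tfrac32a+2t.
\]

It remains to cut along the closed tiles. Suppose $p\ge1$ of them are parallel to a thin surface $S$ disjoint from $F$. In the construction above, $S$ is an entire component of the region along which some piece is attached. Instead of attaching that piece to the existing copy of $S$, attach it to a new copy of $S\times I$, and add $p-1$ further copies of $S\times I$ as separate components. This cuts along the $p$ tiles at a cost of at most $p$. Since $2t$ plus the number of closed tiles is at most $2|F|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm1}]
Substitute Lemma~\ref{Wlem} and inequality~\eqref{baseeq} into Lemma~\ref{assemblelem}. The terms $\co(B_{W_i})-n_-(W_i)$ cancel, leaving
\[
\tau(N)\le\sum_i\bigl(h(W_i)+s(W_i)+4e(W_i)\bigr)+\sum_i\bigl(n_+(V_i)-\co(B_{V_i})\bigr)+\tfrac32a+2|F|.
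\]
Now apply Lemma~\ref{Vlem} to the second sum. By Theorem~\ref{stthm}(3), Lemma~\ref{fewlem} and the bound $a\le3e$,
\[
\tau(N)\le3(g-1)+4e+\tfrac72a+2|F|\le3(g-1)+15e+2|F|.
\]
We have $e\le-\chi(F)$ and $\chi(N)=\chi(F)$. Applying Lemma~\ref{genuslem} to each component of $N$ completes the proof.
\end{proof}

\section{A chain of handlebodies}
\label{chainsect}

The factor $3$ above comes from the estimate $m(U)\le2h(U)$. This is an equality for a genus two handlebody with two jointly primitive annuli. We will assemble many such handlebodies along pairs of pants, in such a way that all of the annuli lie on two tori.

Put the trefoil in two-bridge position and let $L$ be the exterior of the two lower bridges in the lower ball. Let $X,Y\subset\bd L$ be the annuli surrounding these bridges. (The notation of the previous sections is no longer in use.) Then $L$ is obtained from collars of $X$ and $Y$ by attaching one 1-handle, and $\pi_1(L)$ is freely generated by the cores $x$ and $y$ of these annuli.

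Let $W\subset\bd L$ be a neighborhood of the curve on the bridge sphere that bounds the disk separating the two upper bridges. Its core represents the two-bridge relator
\[
w=xyxy^{-1}x^{-1}y^{-1}.
\]
Each upper bridge joins the two lower ones. So the complement of $X\cup Y\cup W$ in $\bd L$ consists of two pairs of pants $P^-$ and $P^+$, each with one boundary circle on each of the three annuli.

Let $\cL$ be the rank one local system on $L$, over the field $\mathbb F_3$, with holonomy $-1$ along $x$ and along $y$. Its holonomy along $w$ is $1$.

\begin{Lem}
\label{layerlem}
Let $P$ be $P^-$ or $P^+$.
\begin{enumerate}
\item The spaces $H_1(P;\cL)$ and $H_1(L;\cL)$ are one-dimensional, and the map between them is zero.
\item The surface $P$ is $\pi_1$-injective in $L$.
\item No properly embedded disk in $L$ meets $P$ in a single essential arc.
\end{enumerate}
\end{Lem}

\begin{proof}
Both spaces have Euler characteristic $-1$ and vanishing $H_0$, which gives the dimensions. The curve $w$ belongs to a free basis of $\pi_1(P)$ and has trivial holonomy, so it spans $H_1(P;\cL)$. Its class in $L$ is given by its Fox derivatives, which at $x=y=-1$ are
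\[
1+xy-xyxy^{-1}x^{-1}=3,\qquad x-xyxy^{-1}-w=-3.
\]
These vanish in $\mathbb F_3$, proving (1).

The image of $\pi_1(P)$ is generated by conjugates of $x$ and $y$, which are independent in homology. It is therefore free of rank two, proving (2).

Suppose there is a disk as in (3). It is essential by (2), so it cuts $L$ into one or two solid tori. It cuts $P$ into one or two annuli, with cores among $x$, $y$ and $w$. The curve $w$ cannot lie in one of the solid tori, because the trefoil group is not a free product of cyclic groups. The curves $x$ and $y$ cannot lie in the same solid torus, and each generates the fundamental group of any solid torus that contains it. If there are two solid tori, then the arc separates $P$ and there are two annuli. So in every case each solid torus contains exactly one annulus and is homotopy equivalent to it. Hence $\pi_1(P)\to\pi_1(L)$ is onto, which contradicts (1).
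\end{proof}

Fix $n\ge2$. Take copies $L_1,\dots,L_{2n}$ of $L$, with indices modulo $2n$, and denote their annuli by $X_j,Y_j,W_j$. Glue $P^+\subset L_j$ to $P^-\subset L_{j+1}$ by an orientation-reversing homeomorphism. For $j<2n$, match $X$ with $X$, $Y$ with $Y$ and $W$ with $W$. For $j=2n$, match $W$ with $W$ but interchange $X$ and $Y$. Call the result $Q$. Its boundary consists of two tori, divided into annuli in the cyclic orders
\[
T=X_1\cup\dots\cup X_{2n}\cup Y_1\cup\dots\cup Y_{2n},\qquad T'=W_1\cup\dots\cup W_{2n}.
\]
By Lemma~\ref{layerlem}(2), $Q$ is irreducible and its fundamental group is not cyclic. So $T$ and $T'$ are incompressible in $Q$.

Next take an annulus $B$. Divide its outer boundary circle into $4n$ arcs and its inner circle into $2n$ arcs. Label these by the annuli of $T$ and of $T'$ respectively, in the orders above and running in the same direction. Draw disjoint arcs in $B$ as follows. For $j=1,\dots,2n$, join the initial point of $X_j$ to the initial point of $W_{j+2}$. For $i=1,\dots,n$, join the initial point of $Y_i$ to the terminal point of $Y_{2n-i}$. These arcs cut $B$ into disks of three kinds:
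\begin{itemize}
\item strips $S_j$ meeting $X_j$ and $W_{j+2}$, for $1\le j\le2n-1$;
\item one disk meeting $X_{2n}$, $Y_{2n}$ and $W_2$;
\item disks meeting $Y_i$ and $Y_{2n-i}$, for $1\le i\le n$ (the last meets only $Y_n$).
\end{itemize}
Place a cone point of order three in each of the $n$ disks of the last kind. Let $Z$ be an orientable Seifert fibered space over the resulting orbifold.

Glue $Z$ to $Q$ so that the vertical annulus over each boundary arc is identified with the annulus of the same name. By reversing the direction of the fibers on one torus if necessary, we can make the result orientable. This is the manifold $M$. It is irreducible, and the torus $T$ is incompressible and non-separating.

\begin{Lem}
\label{smalllem}
$g(M)\le n+3$.
\end{Lem}

\begin{proof}
All of the labels met by any one disk of $B$ have indices of the same parity. Let $A_{\rm odd}$ be the union of the $L_j$ with $j$ odd and the solid tori over the disks with odd labels. Define $A_{\rm even}$ in the same way. These submanifolds meet along their common boundary, their union is $M$, and each has Euler characteristic $-n$.

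We build them, as abstract manifolds, in the following order. Start with the solid tori over all of the disks other than $S_1,\dots,S_{2n-2}$. For $j=2n,2n-1,\dots,1$, attach $L_j$ along $X_j\cup Y_j$. Then, if $j\ge3$, attach $S_{j-2}\times S^1$ along $W_j$. The solid tori to which $L_j$ is attached are present by the time they are needed. Attaching $L_j$ adds one 1-handle, and attaching $S_{j-2}\times S^1$ only adds a collar. At the end, the gluings along $W_1$ and $W_2$ remain to be made. Each adds one 1-handle and one 2-handle.

Thus $A_{\rm odd}$ and $A_{\rm even}$ each have a decomposition with exactly one 2-handle and no 3-handles. In $A_{\rm odd}$ the number of 1-handles exceeds the number of 0-handles by $1-\chi(A_{\rm odd})=n+1$. Turning the decomposition of $A_{\rm even}$ upside down contributes one further 1-handle and no 0-handles. So $M$ has a decomposition in which the 1-handles outnumber the 0-handles by $n+2$, and this gives a splitting of genus $n+3$.
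\end{proof}

\section{The proof of Theorem~\ref{mainthm2}}
\label{thm2sect}

The local systems on the $L_j$ agree on the pairs of pants, so they combine to give a local system $\cL$ on $Q$. Its holonomy is $-1$ along the cores of the annuli in $T$, and $1$ along the cores of the annuli in $T'$. These curves are all fibers of $Z$, so $\cL$ does not extend over $M$. It does extend once $M$ has been cut open, and this is how we detect the extra genus.

Write $b_i$ for the dimension of $H_i$ with coefficients in $\cL$. If $U$ is connected and $\cL$ is non-trivial on $U$, then $b_0(U)=0$. Comparing $U$ with a wedge of circles that maps onto its fundamental group gives $\operatorname{rank}\pi_1(U)\ge b_1(U)+1$. When $U$ also has non-empty boundary, this becomes
\begin{equation}
\label{rankeq}
\operatorname{rank}\pi_1(U)\ \ge\ b_2(U)-\chi(U)+1.
\end{equation}

\begin{Lem}
\label{toruslem}
If $N$ is $M$ cut along $T$, then $g(N)\ge3n-2$.
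\end{Lem}

\begin{proof}
We have $N=Q\cup_{T'}Z$. Regard $Z$ as a collar $T'\times I$ with $n$ solid tori attached along disjoint vertical annuli in the far boundary. The core of each annulus winds three times around its solid torus. Since $\cL$ has trivial holonomy along the fibers, it extends over the collar and then trivially over the solid tori.

The cores of the $n$ annuli are null-homologous over $\mathbb F_3$ in the solid tori, and they span a subspace of dimension at most one in $H_1(T'\times I;\cL)$. By the Mayer--Vietoris sequence, $b_2(Z)\ge n-1$. The same sequence for the $2n$ pairs of pants in $Q$, together with Lemma~\ref{layerlem}(1), gives $b_2(Q)\ge2n$. Hence
\[
b_2(N)\ge b_2(Q)+b_2(Z)-b_2(T')\ge3n-2.
\]
By~\eqref{rankeq}, $\pi_1(N)$ has rank at least $3n-1$.

The boundary of $N$ consists of two tori. So in any Heegaard splitting of $N$, one of the compression bodies has at most one torus in its negative boundary. The fundamental group of this compression body maps onto $\pi_1(N)$, and its rank exceeds the genus of the splitting by at most one.
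\end{proof}

Let $P\times I$ be a neighborhood in $Q$ of the pair of pants between $L_{2n}$ and $L_1$. Put $M_2=Z\cup(P\times I)$, and let $M_1$ be the closure of its complement. Then $M_1$ is the linear chain $L_1\cup\dots\cup L_{2n}$. Its boundary $F$ consists of two pairs of pants joined by three annuli, so $F$ is a connected surface of genus two.

\begin{Lem}
\label{incomplem}
The surface $F$ is incompressible in $M$.
\end{Lem}

\begin{proof}
Suppose there is a compressing disk in $M_1$. Choose it to meet the $2n-1$ interior pairs of pants minimally. They are incompressible, so the intersection contains no circles. By minimality, an outermost arc in the disk would be essential in its pair of pants, contradicting Lemma~\ref{layerlem}(3). So the disk lies in one $L_j$. Its boundary then lies in one of the annuli $X_j,Y_j,W_j$, or in an end pair of pants extended by these annuli. All of these surfaces are $\pi_1$-injective, a contradiction.

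Now suppose there is a compressing disk in $M_2$, and choose it to meet the three annuli $\bd P\times I$ minimally. The intersection consists of spanning arcs. An outermost subdisk meets the annuli in just one such arc. It cannot lie in $Z$, because its boundary would cross a fiber once and $\bd Z$ is incompressible. It cannot lie in $P\times I$, because its boundary would pass between $P\times\{0\}$ and $P\times\{1\}$ exactly once. So the disk misses the annuli, and its boundary lies in $P\times\bd I$ or in a vertical annulus of $\bd Z$. These surfaces are $\pi_1$-injective in $P\times I$ and in $Z$ respectively, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
The bound on $g(M)$ is Lemma~\ref{smalllem}, and statement (1) is Lemma~\ref{toruslem}. For (2) we use the surface $F$ of Lemma~\ref{incomplem}. Each $M_i$ has connected boundary, so its Heegaard genus is at least the rank of its fundamental group.

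Applying Lemma~\ref{layerlem}(1) to the $2n-1$ interior pairs of pants of $M_1$ gives $b_2(M_1)\ge2n-1$. Since $\chi(M_1)=-1$, inequality~\eqref{rankeq} gives $g(M_1)\ge2n+1$.

The boundary circles of $P$ are fibers of $Z$. So $\pi_1(M_2)$ maps onto the quotient of $\pi_1(Z)$ by the fiber, by sending $\pi_1(P)$ and the two stable letters to the identity. This quotient is the free product of $\mathbb Z$ and $n$ copies of $\mathbb Z/3$, which has rank $n+1$. Thus $g(M_2)\ge n+1$, and $g(M_1)+g(M_2)\ge3n+2$.
\end{proof}

\end{document}
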